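\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Knot Graphs and Metric Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabuka, Liu and Moore showed that Gromov hyperbolicity fails for the Gordian graph, the $H(n)$-Gordian graphs and the concordance Gordian graph. We prove that each of these contains an isometric copy of every finite connected bipartite graph, and hence contains every finite metric space up to an additive error less than $2$. For odd $n$, the $H(n)$-Gordian graph contains every finite connected graph isometrically. We also prove that the knot graph of any unknotting operation given by a pair of trivial tangles contains a bi-Lipschitz copy of every connected locally finite graph. Finally, every separable metric space embeds quasi-isometrically in the concordance Gordian graph.
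\end{abstract}

\maketitle

\section{Introduction}

An unknotting operation $\OO$ organizes the set of knots into a connected graph $\K_\OO$, whose edges record single $\OO$-moves. The crossing change $\times$ gives the Gordian graph $\K_\times$, and the $H(n)$-moves of \cite{HNT} give the graphs $\K_{H(n)}$, where $H(2)$ is the noncoherent band move. Using smooth concordance classes of oriented knots as vertices, with crossing changes as edges, gives the concordance Gordian graph $\CK_\times$. The main theorem of Jabuka, Liu and Moore \cite{JLM} says that none of these three kinds of graph is Gromov hyperbolic.

Hyperbolicity is one restriction on the finite configurations of points in a metric space. We show that, up to a small additive error, these graphs obey no such restriction at all. Throughout, a connected graph is identified with its vertex set and given the path metric.

\begin{theorem}\label{finite}
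Let $X$ be a finite connected graph.
\begin{itemize}
\item[(i)] If $X$ is bipartite, then it embeds isometrically in $\K_\times$, in $\CK_\times$, and in $\K_{H(n)}$ for every $n\ge2$.
\item[(ii)] If $n\ge3$ is odd, then $X$ embeds isometrically in $\K_{H(n)}$, whether or not it is bipartite.
\end{itemize}
Consequently, every finite metric space $(Y,d_Y)$ admits a map $f$ to each knot graph in \textup{(i)} with
\[ d_Y(x,y)\le d(f(x),f(y))<d_Y(x,y)+2. \]
\end{theorem}

An isometric cycle of length $6k$ is a geodesic triangle that is not $\delta$-thin for $\delta<k$, so the case of even cycles already implies \cite[Theorem 1.1]{JLM}. Part (ii) determines the finite subspaces of $\K_{H(n)}$ for odd $n$: they are exactly the finite metric spaces with integer distances.

Our second result allows infinite graphs and general operations. By an unknotting operation we always mean one that exchanges two fixed trivial tangles (see Section \ref{graphs}). Besides the moves above, this includes the $\Delta$-move and the $\#$-move.

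\begin{theorem}\label{locfin}
For every unknotting operation $\OO$ there is a constant $C\ge1$ with the following property. Every connected locally finite graph $X$ admits a map $f:X\to\K_\OO$ with
\[ C^{-1}d_X(x,y)\le d_\OO(f(x),f(y))\le C\,d_X(x,y). \]
\end{theorem}

Thus $\K_\OO$ contains a bi-Lipschitz copy of every finitely generated group. For the concordance graph no finiteness hypothesis is needed.

\begin{theorem}\label{separable}
There are concordance classes $g_1,g_2,\dots$ such that, in $\CK_\times$,
\[ \tfrac1{12}\max_i|x_i-y_i|\ \le\ d\Big(\sum_i x_ig_i,\sum_i y_ig_i\Big)\ \le\ 2\max_i|x_i-y_i| \]
for all finitely supported integer sequences $x,y$. Every separable metric space, and in particular every countable connected graph, embeds quasi-isometrically in $\CK_\times$ with universal constants.
\end{theorem}

\begin{corollary}\label{cat}
Neither $\CK_\times$ nor any of the graphs $\K_\OO$ is Gromov hyperbolic. None of them embeds coarsely in Hilbert space, or in any other $\mathrm{CAT}(0)$ space.
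\end{corollary}

The embedding theorems previously known to us concern special spaces. Hirasawa and Uchida \cite{HU} found infinite cliques in $\K_\times$, Gambaudo and Ghys \cite{GG} embedded each $\Z^d$ quasi-isometrically, and March\'e \cite{Mar} embedded the tree of countable valence isometrically. Cochran and Harvey \cite{CH} found quasi-flats of all dimensions for the slice genus metric on the concordance group. All of these spaces embed coarsely in Hilbert space. Work since \cite{JLM} has treated quotient graphs \cite{FMS}, knotoids \cite{AV} and ends \cite{Mil1}. Most recently, Miller \cite{Mil2} proved that the vertices of any finite star in $\K_\times$ have an infinite clique of common neighbors.

Miller's construction is the closest to ours: it ties a companion knot into a Brunnian pattern that any one of several crossing changes undoes. We attach patterns of this kind to metric balls of $X$, so that leaving a ball undoes its pattern. The main work is to rule out shortcuts. For this we combine the Casson--Gordon approach to the four-genus \cite{CG,Gil} with the amenable $L^2$-signatures of Cha and Orr \cite{CO,Cha}. That combination was used by Cha, Miller and Powell \cite{CMP} to find $2$-solvable knots of large four-genus. Two natural strengthenings of our theorems remain unproved, and we record them in Question \ref{open}.

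\subsection{Organization}
Section \ref{background} fixes conventions and collects the facts we quote about $\rho$-invariants. Section \ref{construction} builds the knots. Section \ref{lower} proves the lower bound on distance, Proposition \ref{key}, that is used for all three theorems. The theorems are deduced in Section \ref{proofs}.

\section{Background Material}\label{background}

\subsection{Knot graphs}\label{graphs}
A tangle in a $3$-ball $D$ is \emph{trivial} if the pair is homeomorphic to $(D^2,n\text{ points})\times[0,1]$. Let $\OO$ be a pair $T_0,T_1$ of trivial tangles, possibly oriented, with the same endpoints. An $\OO$-move replaces one by the other in a ball embedded in $S^3$, provided the result is again a knot. We call $\OO$ an \emph{unknotting operation} if the resulting graph $\K_\OO$ on unoriented knots is connected. Its metric is $d_\OO$, and we abbreviate $d_{H(n)}$ to $d_n$. Two concordance classes are adjacent in $\CK_\times$ if they have representatives that differ by a crossing change. The metric $d$ on $\CK_\times$ is invariant under translation in the concordance group $\mathcal C$.

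Let $\Sigma(K)$ be the double branched cover of $K$. Define the pseudometric $d_\Sigma(K,K')$ to be the least number of components of a link in $\Sigma(K)$ on which integral surgery yields the oriented manifold $\Sigma(K')$. The double branched covers of $(D,T_0)$ and $(D,T_1)$ are handlebodies with the same boundary. By the Lickorish--Wallace theorem they are related by surgery on a fixed link, with $C_\OO$ components, say. An $H(n)$-move consists of $n-1$ band attachments, each of which lifts to an integral surgery on a knot. Therefore
\begin{equation}\label{surgery}
d_\Sigma\le C_\OO\,d_\OO \qquad\text{and}\qquad d_\Sigma\le(n-1)\,d_n.
\end{equation}
Conversely, $n-1$ successive noncoherent band moves can be gathered into one $H(n)$-move; see the proof of \cite[Theorem 6]{HNT}, or \cite[Section 2.5]{JLM}. That is,
\begin{equation}\label{gather}
d_2(K,K')=n-1\quad\Longrightarrow\quad d_n(K,K')=1.
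\end{equation}

\subsection{Double covers}
The group $H_1(\Sigma(K))$ has odd order and carries the $\Q/\Z$-valued linking form $\lambda$. The deck involution $\iota$ acts on it by $-1$. If elements $a_1,\dots,a_m$ are annihilated by a prime $p$, their \emph{Gram matrix} is the matrix $(p\lambda(a_i,a_j))$ over $\F_p$.

Let $M(K)$ be the zero surgery on $K$, and $\widehat M(K)$ its connected double cover. Let $\pi^+(K)$ be the index two subgroup of $\pi_1(S^3-K)$. It surjects onto both $\pi_1\Sigma(K)$ and $\pi_1\widehat M(K)$.

\subsection{Von Neumann $\rho$-invariants}
A closed oriented $3$-manifold $Y$ with a homomorphism $\phi$ from $\pi_1Y$ to a countable group $\Gamma$ has a real invariant $\rho(Y,\phi)$. We use four facts about it and about $L^2$-Betti numbers; see \cite{Cha} for background.
\begin{itemize}
\item[(R1)] If $W$ is a compact oriented $4$-manifold over $\Gamma$, the $\rho$-invariants of its boundary components add up to $\sigma^{(2)}_\Gamma(W)-\sigma(W)$.
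\item[(R2)] For fixed $Y$, the numbers $|\rho(Y,\phi)|$ are bounded independently of $\Gamma$ and $\phi$ \cite{ChG}. For each knot $B$, fix $C(B)$ so that $C(B)-1$ is such a bound for both $\Sigma(B)$ and $\widehat M(B)$.
\item[(R3)] The invariant $\rho(M(J),\phi)$ is zero if $\phi$ is trivial. If $\phi$ has infinite cyclic image, it is the average of the Levine--Tristram signature of $J$ over the circle \cite{COT}. For a trefoil this average is $\pm4/3$.
\item[(R4)] Suppose $\Gamma$ has a finite subnormal series whose quotients are abelian and have no torsion prime to $p$. If a finite CW pair over $\Gamma$ has vanishing $\F_p$-homology in degrees $0$ and $1$, then its $L^2$-Betti numbers vanish in those degrees \cite[Theorem 6.6 and Lemma 6.8]{CO}.
\end{itemize}

\section{Switches and Blocks}\label{construction}

\subsection{Switches}
Fix an unknotting operation $\OO$ with $n$-strand tangles $T_0,T_1$. Let $\widetilde D_0,\widetilde D_1$ be their double branched covers, with common boundary $\widetilde S$.

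\begin{lemma}\label{curve}
Some simple closed curve $\gamma\subset\partial D$ bounds a disk in $D-T_0$ and has lifts that are nonzero in $H_1(\widetilde D_1)\cong\Z^{n-1}$.
\end{lemma}

\begin{proof}
A curve bounding such a disk has an even number of endpoints on each side, so it has two lifts. The lifts of all these curves generate the kernel $L_0$ of $H_1(\widetilde S)\to H_1(\widetilde D_0)$. If the lemma fails, $L_0$ lies in the corresponding kernel $L_1$. Both are summands of rank $n-1$, so $L_0=L_1$. Then $\OO$-moves preserve $H_1(\Sigma(K))$ and cannot unknot the trefoil.
\end{proof}

Fix such a $\gamma$, and let $k_\OO\ge1$ be the divisibility of its lifts in $H_1(\widetilde D_1)$. For a band move $k_\OO=1$, and for a crossing change $k_\OO=2$.

\begin{definition}
A \emph{switch} $e$ on a knot $B$ is an embedded copy of $(D,T_1)$ in $(S^3,B)$ at which the $\OO$-move is allowed. We write $B^e$ for the result of the move and $\gamma_e$ for the copy of $\gamma$. The \emph{class} $a_e\in H_1(\Sigma(B))$ is the class of a lift of $\gamma_e$. It is defined up to sign. Distinct switches on a knot are always taken to be disjoint.
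\end{definition}

\begin{lemma}\label{switches}
Let $p$ be a prime not dividing $k_\OO$. Any finite list of elements of order $p$ in $H_1(\Sigma(B))$ is the list of classes of disjoint switches on $B$.
\end{lemma}

\begin{proof}
View $D$ as a neighborhood of the tree formed by the strands of $T_1$ and $n-1$ arcs joining them. The preimages of these arcs form a basis of $H_1(\widetilde D_1)$. Embed the strands as short subarcs of $B$, in the cyclic order and directions that occur in some allowed $\OO$-move. Then any embedding of the joining arcs defines a switch.

Rerouting an arc around a loop $x\in\pi^+(B)$ changes the class of its preimage by $\pm(x-\iota x)=\pm2x$. Since $H_1(\Sigma(B))$ has odd order, every homomorphism $H_1(\widetilde D_1)\to H_1(\Sigma(B))$ is realized. Hence every element of $k_\OO H_1(\Sigma(B))$ is the class of a switch. Disjointness follows from general position.
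\end{proof}

\begin{lemma}\label{cheap}
There is a constant $\kappa$ such that, for every sufficiently large prime $p$, some knot $A_p$ within $d_\OO$-distance $\kappa$ of the unknot has determinant divisible by $p$ but not by $p^2$.
\end{lemma}

\begin{proof}
Take an odd prime $q\nmid k_\OO$ and a switch $e$ on $B=T(2,q)$ with $a_e\ne0$. Remove the switch and reglue it by $m$ Dehn twists along $\gamma_e$, obtaining a knot $B_m$. The twist extends over $(D,T_0)$, so one move takes $B_m$ to the fixed knot $B^e$.

Suitably oriented, the two lifts of $\gamma_e$ are homologous in $\widetilde S$. Their rational linking number in $\Sigma(B)$ and their self-linking numbers for the surface framing therefore have a common value $x/q$. The integer $x$ is nonzero because $\lambda(a_e,a_e)\neq0$. Now $\Sigma(B_m)$ is obtained by $\pm1/m$ surgery on both lifts relative to that framing, with a fixed sign, so $\det B_m=|q\pm2mx|$. If $p\nmid2x$, choose $m$ with $q\pm2mx\equiv p\pmod{p^2}$.
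\end{proof}

\subsection{Blocks}

\begin{definition}\label{block}
Let $S=\{e_1,\dots,e_l\}$ be a nonempty set of switches on $B$. Represent the curves $\gamma_{e_i}$ by elements $\gamma_i\in\pi^+(B)$, and choose a finite generating set of $\pi^+(B)$. A \emph{block} with \emph{support} $S$ is a link $\beta$, disjoint from $B$ and from all the switches, that has one component for each generator $y$, representing the conjugacy class of
\[ w_y=[\gamma_l,[\gamma_{l-1},\dots,[\gamma_1,y]\dots]]. \]
We write $|\beta|$ for the number of components.
\end{definition}

\begin{lemma}\label{brunnian}
Let $B$ be a knot with finitely many switches. For any finite list of nonempty sets of switches, there are disjoint blocks with these supports that have the following property. If $e$ lies in the support of $\beta$, then each component of $\beta$ bounds an embedded disk missing $B^e$ and every other component of every block.
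\end{lemma}

\begin{proof}
We construct the component representing $w_y$. Let $P$ be a disk with holes numbered $0,\dots,l$ and with a base point $*$ on its outer boundary. The handlebody $P\times[0,1]$ consists of collars of the annuli $\partial(\text{hole }i)\times[0,1]$, joined by tubes to a ball. Embed it in $S^3-B$ so that:
\begin{itemize}
\item for $i\ge1$, the $i$th annulus goes to an annulus parallel to $\gamma_{e_i}$ on the boundary of $e_i$;
\item the handlebody meets the switches only in these annuli;
\item the standard generators $x_0,\dots,x_l$ of $\pi_1P$ go to $y,\gamma_1,\dots,\gamma_l$.
\end{itemize}
Using disjoint parallel annuli and thin tubes, we make the handlebodies for all components of all blocks disjoint.

Let $w:[0,1]\to P$ be a based loop representing $[x_l,\dots,[x_1,x_0]\dots]$ that meets $\partial P$ only at its ends. Our component is the union of the graph of $w$ with $\{*\}\times[0,1]$, pushed into the interior of the handlebody.

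After the move at $e_i$, the $i$th annulus is the attaching region of a $2$-handle inside the switch that misses $B^{e_i}$. Adding this handle fills hole $i$. The loop $w$ is then homotopic to a small loop near $*$, and the homotopy induces an isotopy of graphs. So the component bounds a disk in the union of its own handlebody and the $2$-handle.
\end{proof}

We always choose blocks as in Lemma \ref{brunnian}. In particular, their components together form an unlink in $S^3$. Give each block $\beta$ a positive integer \emph{weight} $m_\beta$, and let $J_\beta$ be the connected sum of $m_\beta$ right-handed trefoils. To \emph{infect} along $\beta$ is to replace a neighborhood of each component by the exterior of $J_\beta$, exchanging meridians and preferred longitudes. The ambient manifold is still $S^3$. Infection along a collection of blocks turns $B$ into a knot $K$, which we call an \emph{infected knot with base $B$}. The empty collection is allowed.

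Every switch $e$ on $B$ is also a switch on $K$. Infection along a split unknot does nothing, so Lemma \ref{brunnian} gives
\begin{equation}\label{erase}
K^e\text{ is }B^e\text{ infected along those blocks of $K$ whose supports omit }e.
\end{equation}
This identification is the identity near the knot, so it respects orientations and connected sums taken away from the switches.

Each block component is a commutator in $\pi^+(B)$. It therefore has two lifts in each of $\Sigma(B)$ and $\widehat M(B)$, and these are null-homologous. Collapsing the exteriors of the $J_\beta$ to solid tori gives degree one maps $\Sigma(K)\to\Sigma(B)$ and $\widehat M(K)\to\widehat M(B)$. On fundamental groups, each is the quotient by the normal closure of the commutator subgroups of the lifted exteriors. We use the first map to identify $H_1(\Sigma(K))$ with $H_1(\Sigma(B))$. This preserves linking forms and classes of switches.

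\section{Lower Bounds on Distance}\label{lower}

Let $K_1,\dots,K_s$ be infected knots with bases $B_1,\dots,B_s$, oriented arbitrarily. Choose signs $\eps_i=\pm1$, with both signs occurring, and let $K_\pm$ be the connected sum of the $K_i$ with $\eps_i=\pm1$. We treat two cases together:
\[ \text{Case A:}\quad c=d_\Sigma(K_+,K_-);\qquad\qquad \text{Case B:}\quad c=d([K_+],[K_-]). \]
Put $\HH=\bigoplus_iH_1(\Sigma(B_i))$, with the form $\lambda=\bigoplus_i\eps_i\lambda_i$.

\begin{proposition}\label{key}
Let $p$ be an odd prime. In either case there are a subgroup $L\subset\HH$ and integers $0\le z_{i,\beta}\le2|\beta|$, one for each block $\beta$ of each $K_i$, with the following properties.
\begin{itemize}
\item[(i)] The Gram matrix of any elements of $L$ annihilated by $p$ has rank at most $c$.
\item[(ii)] $\big|\sum_{i,\beta}\eps_i\,z_{i,\beta}\,m_\beta\big|\le4c+\sum_iC(B_i)$.
\item[(iii)] Let $\chi:\HH/L\to\CC^*$ be a character of $p$-power order, and let $I$ be a set of indices of the same sign. Suppose that for each $i\in I$:
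\begin{itemize}
\item[$\bullet$] $K_i$ has a block $\beta$ with $z_{i,\beta}=0$ and with $\chi(a_e)\ne1$ for all $e$ in its support;
\item[$\bullet$] $B_i$ is written as a connected sum, and $\chi$ is nontrivial on the homology of the branched covers of $\nu_i$ of the summands.
\end{itemize}
Then $\sum_{i\in I}(\nu_i-2)\le2c$.
\end{itemize}
\end{proposition}

The proof occupies Sections \ref{manifolds}--\ref{twisted}. Write $Y(K)=\Sigma(K)$ in Case A and $Y(K)=\widehat M(K)$ in Case B.

\subsection{The four-manifolds}\label{manifolds}
We construct connected manifolds $Z$ and $W$ with
\[ \partial Z=\bigsqcup_i\eps_i\Sigma(K_i),\qquad \partial W=\bigsqcup_i\eps_iY(K_i),\qquad H_1(Z)\text{ finite}. \]

In Case A, join the $\Sigma(K_i)$ of negative sign by $1$-handles to form $\Sigma(K_-)$. Attach $c$ $2$-handles to reach $\Sigma(K_+)$, and separate its summands by $3$-handles. Let $Z=W$ be this cobordism. Its first homology is a quotient of $H_1(\Sigma(K_-))$, and $b_2(Z)\le c$.

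In Case B, realize each crossing change by $\pm1$ surgery on a crossing circle having linking number zero with the knot. Stack the traces of these surgeries with the intervening concordances, and split the connected sums at both ends. We obtain a simply connected $4$-manifold $V$ with $s$ boundary spheres and $b_2(V)=c$. It contains a connected planar surface $F$ with boundary $\bigsqcup\eps_iK_i$, and $F$ has zero intersection with $H_2(V)$. The exterior $E$ of $F$ therefore has $H_1(E)=\Z$, generated by a meridian $\mu$.

Frame $F$ so that the homology of its push-off maps to zero in $H_1(E)$. Embed $F$ in $\partial D^3$ and set
\[ W_0=E\cup_{F\times S^1}(D^3\times S^1). \]
Then $\partial W_0=\bigsqcup\eps_iM(K_i)$ and $H_1(W_0)=\Z$. Let $W$ be the connected double cover of $W_0$, and let $Z$ be the double cover of $V$ branched over $F$. We have
\[ H_1(W)=\Z\oplus H_1(Z), \]
where the first summand is generated by $\mu^2$. The group $H_1(Z)$ is the cokernel of $t^2-1$ on the Alexander module of $E$. Since $t-1$ is onto, $t^2-1$ is onto modulo $2$, so the finitely generated group $H_1(Z)$ is finite.

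The Euler characteristics of $V$, $F$, $W$ and $Z$ are $2+c-s$, $2-s$, $2c$ and $2+2c-s$ respectively. Duality gives $b_3(W)=b_3(Z)=s-1$, and hence
\begin{equation}\label{betti}
b_2(Z)=2c,\qquad b_2(W)=2c+s-1\qquad\text{in Case B}.
\end{equation}

\subsection{Linking forms}
Let $L$ be the kernel of $\HH=H_1(\partial Z)\to H_1(Z)$. Take $a_1,\dots,a_m\in L$ annihilated by $p$, and define
\[ h:H_2(Z,\partial Z)\to\F_p^m,\qquad h(x)=\big(p\lambda(\partial x,a_j)\big)_j. \]
The image of $h$ contains the rows of the Gram matrix. If $x$ is torsion, its Poincar\'e dual is the Bockstein of a homomorphism $H_1(Z)\to\Q/\Z$. That homomorphism restricts to $\pm\lambda(\partial x,\cdot)$ on $\HH$, so $h(x)=0$. Thus $h$ factors through a lattice of rank $b_2(Z)$, which proves (i) in Case A.

In Case B we also have $h(\iota x)=-h(x)$. As $p$ is odd, $h$ kills the $\iota$-invariant sublattice, which is a summand of rank $b_2(V)=c$. By \eqref{betti} the quotient has rank $c$, and (i) follows.

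\subsection{Signatures}\label{signatures}
Let $G=\pi_1W$. Let $G_1$ be the kernel of the map from $G$ to $H_1(W)$ modulo its torsion of order prime to $p$. Let $G_2=\ker(G_1\to H_1(G_1;\Q))$ and $\Gamma=G/G_2$. The group $G_1/G_2$ is torsion-free abelian.

Each lifted exterior of $J_\beta$ maps trivially to $H_1(Y(K_i))$, so its fundamental group maps into $G_1/G_2$. It follows that $\pi_1Y(K_i)\to\Gamma$ factors through $\pi_1Y(B_i)$, and that each lift of a block component is either trivial or of infinite order in $\Gamma$. Define $z_{i,\beta}$ to be the number of lifts of components of $\beta$ that have infinite order.

The usual additivity of $\rho$ under infection (compare \cite[Proposition 3.2]{COT}) and (R3) give
\begin{equation}\label{additive}
\rho(Y(K_i))=\rho(Y(B_i))\pm\tfrac43\sum_\beta z_{i,\beta}\,m_\beta,
\end{equation}
with a sign independent of $i$. To recall the proof, glue a copy of $M(J_\beta)\times[0,1]$ to $Y(B_i)\times[0,1]$ for each lift, identifying the surgery solid torus with a neighborhood of the lift. With rational coefficients, the first homology of each solid torus injects into that of its $M(J_\beta)$. The same holds with $L^2$-coefficients when the lift is trivial in $\Gamma$, and otherwise the solid torus is $L^2$-acyclic. By Mayer--Vietoris the second homology of this cobordism comes from its boundary, so both signatures vanish and (R1) gives \eqref{additive}.

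In Case A, $W$ has $c$ $2$-handles relative to one end. Both of its signatures are therefore at most $c$ in absolute value.

In Case B, the subgroups $G_1$ and $G_2$ are characteristic in $G$, hence normal in $\pi_1W_0$. The series
\[ \pi_1W_0\supset[\pi_1W_0,\pi_1W_0]\supset G_1\supset G_2 \]
has as its quotients $\Z$, the $p$-primary part $\Pi$ of $H_1(Z)$, and a torsion-free abelian group. Apply (R4) to $(W_0,\mu)$ and to each $(M(K_i),\mu)$ over $\pi_1W_0/G_j$, for $j=1,2$. The circle $\mu$ is $L^2$-acyclic, since it has infinite order. Passing to double covers, we get $b_0^{(2)}=b_1^{(2)}=0$ for $W$ and for each $Y(K_i)$, over both $\Gamma$ and $G/G_1$. Duality and the Euler characteristic then give
\begin{equation}\label{ltwo}
b_3^{(2)}(W)=0,\qquad b_2^{(2)}(W)=2c.
\end{equation}

By \eqref{betti} and \eqref{ltwo}, $|\sigma^{(2)}_\Gamma(W)-\sigma(W)|\le4c+s$ in Case B, and this also holds in Case A. Part (ii) follows from (R1), (R2) and \eqref{additive}.

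\subsection{Twisted homology}\label{twisted}
Let $\chi$ and $I$ be as in (iii). Extend $\chi$ from $\HH/L$ to a character of $H_1(Z)$ of $p$-power order. In Case A put $\RR=\CC$ and $\psi=\chi$. In Case B let $\RR$ be the localization of $\CC[t]$ at the ideal $(t-1)$, and put $\psi(n,a)=t^n\chi(a)$ on $H_1(W)=\Z\oplus H_1(Z)$. In both cases $\psi:G\to\RR^*$ defines a local system $\RR_\psi$, and $1-\psi(g)$ is a unit whenever $\chi(g)\ne1$.

\begin{lemma}\label{zero}
For $i\in I$, the map $H_1(Y(K_i);\RR_\psi)\to H_1(W;\RR_\psi)$ is zero. The same holds with $\psi^{-1}$ in place of $\psi$.
\end{lemma}

\begin{proof}
Take a base point $*\in Y(K_i)$ and let $\mathcal M=H_1(W,*;\RR_\psi)$, which contains $H_1(W;\RR_\psi)$. A based loop $g$ defines $\delta(g)\in\mathcal M$, and $\delta(gg')=\delta(g)+\psi(g)\delta(g')$. So $G$ acts on $\mathcal M$ by the affine maps $v\mapsto\psi(g)v+\delta(g)$. The subgroup $G_1$ acts by translations of a complex vector space, so the action factors through $\Gamma$. The action of $\pi_1Y(K_i)$ therefore descends to $\pi_1Y(B_i)$, and $\pi^+(B_i)$ acts with the same image.

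Consider the block provided by the hypothesis, in the notation of Definition \ref{block}. The element $[\gamma_1,y]$ acts as translation by some $\tau_y$, and then $w_y$ acts as translation by
\[ (\psi(\gamma_l)-1)\cdots(\psi(\gamma_2)-1)\,\tau_y. \]
Since $z_{i,\beta}=0$, this vector vanishes. The scalar factors are units, so $\tau_y=0$. Thus the action of $\gamma_1$ commutes with that of every generator $y$.

Since $1-\psi(\gamma_1)$ is a unit, $\gamma_1$ has a unique fixed point $v_0$. This point is then fixed by all of $\pi_1Y(K_i)$, which means that $\delta(g)=(1-\psi(g))v_0$ on that group. Every twisted $1$-cycle in $Y(K_i)$ is homologous to a combination $\sum r_jg_j$ of based loops with $\sum r_j(1-\psi(g_j))=0$, and such a combination maps to zero in $\mathcal M$. The argument for $\psi^{-1}$ is identical.
\end{proof}

Let $Y'=\bigsqcup_{i\in I}Y(K_i)$. We claim that
\begin{equation}\label{upper}
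\dim H_1(Y';\CC_\chi)\le2c.
\end{equation}
In Case A, $Y'$ lies in one end $\partial_\pm W$. By Lemma \ref{zero}, its twisted first homology lies in the image of $H_2(W,\partial_\pm W;\CC_\chi)$, which has dimension at most $c$.

In Case B, an $L^2$-Betti number over $G/G_1=\Z\oplus\Pi$ is the average, over the characters of $\Pi$, of the corresponding twisted Betti numbers over $\CC(t)$. The vanishing statements of Section \ref{signatures} thus hold for each character. Hence $H_1(Y';\RR_\psi)$ is torsion and $H_2(W;\RR_\psi)$ has rank $2c$, so $H_2(W,Y';\RR_\psi)$ has rank at most $2c$. By Lemma \ref{zero}, the map
\[ \partial:H_2(W,Y';\RR_\psi)\to H_1(Y';\RR_\psi) \]
is onto. Poincar\'e--Lefschetz duality identifies it with the composite
\[ H^2(W,\partial W-Y';\RR_\psi)\to H^2(W;\RR_\psi)\to H^2(Y';\RR_\psi). \]
Since $\RR$ is a principal ideal domain, the torsion submodule of $H^2(\,\cdot\,;\RR_\psi)$ is naturally isomorphic to $\operatorname{Ext}_\RR(H_1(\,\cdot\,;\RR_{\psi^{-1}}),\RR)$. By Lemma \ref{zero} for $\psi^{-1}$, the second map kills torsion. So $\partial$ kills torsion, and $H_1(Y';\RR_\psi)$ is generated by $2c$ elements. As $\chi$ is nontrivial on each component, $H_0(Y';\RR_\psi)=0$. Therefore $H_1(Y';\CC_\chi)=H_1(Y';\RR_\psi)\otimes_\RR\CC$, which proves \eqref{upper}.

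Finally, $\pi_1\Sigma(B_i)$ is a free product, and $\chi$ is nontrivial on $\nu_i$ of its factors. Choosing a coboundary independently on each such factor gives a $\nu_i$-dimensional space of $1$-cocycles with coefficients in $\CC_{\chi^{-1}}$. In both cases $\pi_1Y(K_i)$ surjects onto the quotient of $\pi_1\Sigma(B_i)$ by the class of the branch curve, on which $\chi$ is trivial. This relation costs at most one dimension, and dividing by coboundaries costs one more. So $\dim H_1(Y(K_i);\CC_\chi)\ge\nu_i-2$. Together with \eqref{upper}, this proves (iii) and completes the proof of Proposition \ref{key}. \qed

\medskip
For the first two theorems we use part (iii) in the following form.

\begin{corollary}\label{detect}
In Proposition \ref{key}, suppose that $B_i=\#^NA$, where $\det A$ is divisible by $p$ but not by $p^2$, and that $N\ge3c+3$. Let $\beta$ be a block of $K_i$ whose support consists of fewer than $p-N$ switches, all with classes of order $p$. If $z_{i,\beta}=0$, then $a_e\in L$ for some $e$ in the support of $\beta$.
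\end{corollary}

\begin{proof}
Choose an element of order $p$ in each of the $N$ summands. Their Gram matrix is diagonal and nonsingular, so at most $c$ of them lie in $L$, by (i). Suppose that no $a_e$ lies in $L$. The chosen elements outside $L$, together with the $a_e$, give fewer than $p$ nonzero vectors in the $\F_p$-vector space of elements of $\HH/L$ annihilated by $p$. Fewer than $p$ hyperplanes cannot cover the dual space, so some functional is nonzero on all of them. Extend it to a character of $\HH/L$ of $p$-power order. Then $\nu_i-2\ge N-c-2>2c$, contradicting (iii).
\end{proof}

\section{Universality of Knot Graphs}\label{proofs}

For a vertex $u$ of a graph $X$, let $S(u,r)$ be the sphere of radius $r$ about $u$.

\subsection{Proof of Theorem \ref{finite}}
Let $\OO$ be the crossing change or the $H(2)$-move. Suppose the given graph is bipartite, and call its two classes of vertices even and odd. Attach a new even leaf to each odd vertex. We denote the enlarged graph by $X$ and its diameter by $\ell$.

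\emph{The knots.} Choose $N\ge\max\{|X|,3\ell+3\}$ and a prime $p>2N$, and let $B=\#^NT(2,p)$. By Lemma \ref{switches}, there are switches $e_w$, one for each odd vertex $w$, whose classes are distinct standard basis vectors of $H_1(\Sigma(B))=\F_p^N$. For each even vertex $u$ and each odd $r$ with $S(u,r)\ne\emptyset$, take a block $\beta(u,r)$ with support $\{e_w:w\in S(u,r)\}$. Order the blocks, and choose weights so that
\begin{equation}\label{weights}
m_\beta>4\ell+2C(B)+\sum_{\beta'<\beta}2|\beta'|\,m_{\beta'}.
\end{equation}
To define $K_v$, start with $B$ if $v$ is even and with $B^{e_v}$ if $v$ is odd. Then infect along all $\beta(u,r)$ with $d_X(u,v)<r$.

\emph{The upper bound.} Let an even vertex $v$ be adjacent to $w$. By parity, $d_X(u,w)<r$ holds exactly when $d_X(u,v)<r$ and $d_X(u,w)\ne r$. So $K_v^{e_w}=K_w$ by \eqref{erase}. The map $v\mapsto K_v$ is therefore $1$-Lipschitz for $d_\OO$.

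\emph{The lower bound.} Let $u,v$ be even, with $d_X(u,v)=2b$. For band moves let $c=d_\Sigma(K_u,K_v)$. For crossing changes let $c=d([K_u],[K_v])$, with any orientations. Suppose that $c<2b$, and apply Proposition \ref{key} to $K_u$ and $K_v$ with opposite signs.

In the sum in (ii), the net coefficient of $m_\beta$ has absolute value at most $2|\beta|$. If some net coefficient were nonzero, the last such block would contradict \eqref{weights}. Hence a block occurring in only one of $K_u,K_v$ has $z=0$.

The $b$ blocks $\beta(u,1),\beta(u,3),\dots,\beta(u,2b-1)$ occur in $K_u$ but not in $K_v$, and their supports are disjoint. By Corollary \ref{detect}, $L$ contains $b$ distinct basis vectors of $H_1(\Sigma(K_u))$. By symmetry it also contains $b$ distinct basis vectors of $H_1(\Sigma(K_v))$. These $2b$ elements have a nonsingular diagonal Gram matrix, so $2b\le c$ by (i). This contradiction shows that $c\ge2b$.

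Thus distances between even vertices are preserved exactly: for $d_\Sigma$ and $d_2$ in the case of band moves, and for $d$ and $d_\times$ in the case of crossing changes. Now let $x\ne y$ be vertices of the original graph, of which $j$ are odd. Replace each odd one by its new leaf, obtaining even vertices $x',y'$ with $d_X(x',y')=d_X(x,y)+j$. The triangle inequality shows that $K_x$ and $K_y$ are at distance at least $d_X(x,y)$. This proves (i) for $\K_\times$, $\CK_\times$ and $\K_{H(2)}$.

\emph{The graphs $\K_{H(n)}$.} Let $X$ now be any finite connected graph, and subdivide each edge into $n-1$ edges. The result is bipartite if $X$ is bipartite or $n$ is odd. Applying the band move construction to it gives knots with
\[ d_\Sigma(K_x,K_y)=d_2(K_x,K_y)=(n-1)\,d_X(x,y)\qquad\text{for }x,y\in X. \]
Then $d_n(K_x,K_y)\ge d_X(x,y)$ by \eqref{surgery}, and the reverse inequality follows by applying \eqref{gather} to each edge. This completes (i) and (ii).

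For the last assertion, $d'=2\lceil d_Y/2\rceil$ is a metric on $Y$ with $d_Y\le d'<d_Y+2$. Join each pair $x\ne y$ by a new path of length $d'(x,y)$. The resulting graph is bipartite and contains $(Y,d')$ isometrically, so (i) applies. \qed

\subsection{Proof of Theorem \ref{locfin}}
We treat dyadic annuli separately, as is customary when embedding locally finite spaces in Banach spaces \cite{BL}. The base for an annulus must lie at a distance from the unknot comparable to its radius, although it may need far more switches than that. We therefore take the classes of the switches in general position, rather than as basis vectors.

\emph{The knots.} After attaching a ray, we may assume that $X$ is infinite. Fix a vertex $o$ and put $|v|=d_X(o,v)+4$. For $k\ge2$ set
\[ X_k=\{u:2^k\le|u|<2^{k+1}\},\qquad R_k=2^{k-1},\qquad N_k=3R_k. \]
For $u\in X_k$ and $0\le r<R_k$, let $\mathcal E(u,r)$ be the nonempty set of edges from $S(u,r)$ to $S(u,r+1)$. Let $\mathcal E_k$ be the union of these sets. It is finite.

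Assign to the $j$th edge of $\mathcal E_k$ the vector $(1,j,\dots,j^{N_k-1})\in\Z^{N_k}$. Any $N_k$ or fewer of these vectors are independent, so their matrix of dot products has positive determinant. Choose a prime $p_k$ that exceeds all these determinants, exceeds $k_\OO$ and $N_k+|\mathcal E_k|$, and is large enough for Lemma \ref{cheap}.

The $p_k$-primary part of $H_1(\Sigma(\#^{N_k}A_{p_k}))$ is $\F_{p_k}^{N_k}$, and its linking form is a nonzero multiple of the dot product. Use Lemma \ref{switches} to place a switch on $\#^{N_k}A_{p_k}$ for each edge of $\mathcal E_k$, with the assigned vector as its class. Then
\begin{equation}\label{general}
\text{any $N_k$ or fewer of these classes have a nonsingular Gram matrix.}
\end{equation}
Take blocks $\beta(u,r)$ with supports $\mathcal E(u,r)$, and call them the blocks of \emph{scale} $k$.

Having done this for all $k$, define the increasing sequence
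\[ C_k=4R_k+2\sum_{j=2}^{k+2}\ \max_{0\le n\le N_j}C(\#^nA_{p_j}). \]
List all blocks in order of increasing scale. For a block $\beta$ of scale $k$, choose
\begin{equation}\label{weights2}
m_\beta>C_k+\sum_{\beta'<\beta}2|\beta'|\,m_{\beta'}.
\end{equation}

For a vertex $v$ put
\[ n_k(v)=6\min\big\{\max\{|v|-2^{k-2},0\},\,2^{k-2}\big\}. \]
This is $0$ for $|v|\le2^{k-2}$ and is $N_k$ for $|v|\ge2^{k-1}$. Say that $\beta(u,r)$ \emph{occurs at} $v$ if $d_X(u,v)\le r$. If a block of scale $k$ occurs at $v$, then $2^{k-1}<|v|<2^{k+2}$. So at most three scales occur at $v$, and for each of them $n_k=N_k$ at $v$ and at all its neighbors.

Let $K_{v,k}$ be $\#^{n_k(v)}A_{p_k}$ infected along the blocks of scale $k$ that occur at $v$. This is the unknot for large $k$. Define $f(v)=\#_kK_{v,k}$.

\emph{The upper bound.} Let $e$ be an edge from $v$ to $w$. For at most six values of $k$, a block of scale $k$ occurs at $v$ or $w$. For these $k$ the knots $K_{v,k}$ and $K_{w,k}$ have the same base, and any block occurring in only one of them has $e$ in its support. By \eqref{erase} they are at most two moves apart. For the other $k$, only the number of summands $A_{p_k}$ can change. Since $\sum_k|n_k(v)-n_k(w)|\le6$, we get
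\[ d_\OO(f(v),f(w))\le12+6\kappa. \]

\emph{The lower bound.} Let $u\ne v$, with $|v|\le|u|$ and $u\in X_k$. Put $b=\min\{d_X(u,v),R_k\}$. Since $d_X(u,v)<2^{k+2}$, we have $b\ge d_X(u,v)/8$. Suppose that $c=d_\Sigma(f(u),f(v))<b$.

Apply Proposition \ref{key} with $p=p_k$ to the knots $K_{u,j}$ with positive sign and $K_{v,j}$ with negative sign, for $2\le j\le k+2$. All later summands are trivial. The right side of (ii) is at most $C_k$. By \eqref{weights2}, the last block with nonzero net coefficient, if there is one, has scale less than $k$.

The blocks $\beta(u,0),\dots,\beta(u,b-1)$ have scale $k$ and occur at $u$ but not at $v$, so they have $z=0$. Their supports are disjoint, and $N_k\ge3c+3$. By Corollary \ref{detect}, $L$ contains the classes of $b$ distinct switches on $K_{u,k}$. Now \eqref{general} and (i) give $b\le c$, a contradiction. Hence, by \eqref{surgery},
\[ d_\OO(f(u),f(v))\ge\frac{d_X(u,v)}{8C_\OO}. \]
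Both constants depend only on $\OO$. \qed

\subsection{Proof of Theorem \ref{separable}}
In this section $\OO$ is the crossing change and $p>79$ is a fixed prime. Supports will be arbitrarily large compared with $p$, so the choice of character in Corollary \ref{detect} is unavailable. We use instead the theorem of Nagy and Pach \cite{NP} on the Alon--Jaeger--Tarsi conjecture: for such $p$ and any nonsingular square matrix $M$ over $\F_p$, there is a vector $y$ such that neither $y$ nor $My$ has a zero coordinate.

\begin{lemma}\label{ajt}
Give $\F_p^m$ a nonsingular diagonal form, and let $U$ be a subspace on which the form has rank at most $c$. Then some linear functional vanishes on $U$ and is nonzero on all but at most $c$ of the standard basis vectors.
\end{lemma}

\begin{proof}
After permuting coordinates, $U$ is the row space of a matrix $(I_k\mid M)$. The form on $U$ has matrix $\Delta_1+M\Delta_2M^T$, where $\Delta_1$ and $\Delta_2$ are nonsingular and diagonal. Hence $M$ has rank at least $k-c$. Extend a maximal independent set of rows of $M$ to a nonsingular square matrix. The Nagy--Pach theorem gives a vector $y$ with no zero coordinate such that $My$ has at most $c$ zero coordinates. Take the functional $(-My,y)$.
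\end{proof}

Write $\|x\|=d(0,x)$ for $x\in\mathcal C$. Call a switch \emph{good} if its class has order $p$ and nonzero self-linking. Call $x\in\mathcal C$ \emph{short} if $x=[P]-[P']$, where $P$ and $P'$ have good switches $e$ and $e'$ with $[P^e]=[(P')^{e'}]$. A short class has norm at most $2$, and its negative is short. The class $0$ is short, as one sees by taking $P=P'=T(2,p)$.

\begin{lemma}\label{step}
Let $x_1,\dots,x_N$ be short classes. There is $g\in\mathcal C$ such that every $g+x_j$ is short and $\|rg\|\ge r/6$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Adding zeros to the list, we may assume $N\ge4$. Write $x_j=[P_j]-[P_j']$, with good switches $e_j,e_j'$ as in the definition. Let $B=\#_jP_j$. Let $Q$ be $B$ infected along one block with support $\{e_1,\dots,e_N\}$ and weight $m\ge4C(B)+4$. Put $g=[Q]-[B]$.

Let $B_j'$ be obtained from $B$ by replacing the summand $P_j$ with $P_j'$. Then $g+x_j=[Q]-[B_j']$. By \eqref{erase}, $Q^{e_j}=B^{e_j}$, and this is concordant to $(B_j')^{e_j'}$. So $g+x_j$ is short.

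Now let $c=\|rg\|$. Apply Case B of Proposition \ref{key} to $r$ copies of $Q$ with positive sign and $r$ copies of $B$ with negative sign, all regarded as having base $B$. The classes of the switches in the copies of $Q$ form an orthogonal basis of a subgroup $\F_p^{rN}\subset\HH$ on which the form is nonsingular. By (i), Lemma \ref{ajt} applies to $U=L\cap\F_p^{rN}$. Extend the resulting functional to a character $\chi$ of $\HH/L$ of $p$-power order.

In at least $r-c$ copies of $Q$, the character $\chi$ is nontrivial on all $N$ switch classes. For these copies $\nu_i=N\ge4$, so by (iii) at most $c$ of them have $z=0$. Thus at least $r-2c$ copies have $z\ge1$. There are no blocks of negative sign, so (ii) gives
\[ (r-2c)\,m\le4c+2rC(B)\le mc+\tfrac12rm. \]
Hence $c\ge r/6$.
\end{proof}

We construct $g_1,g_2,\dots$ inductively, so that all their finite combinations with coefficients in $\{0,\pm1\}$ are short. To obtain $g_n$, apply Lemma \ref{step} to the list of all such combinations of $g_1,\dots,g_{n-1}$. This list is closed under negation, so $g_n+x$ and $-g_n+x=-(g_n-x)$ are short for every $x$ in it. A finitely supported integer sequence $x$ is a sum of $\max|x_i|$ sequences with entries in $\{0,\pm1\}$, so
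\begin{equation}\label{cupper}
\Big\|\sum_ix_ig_i\Big\|\le2\max_i|x_i|.
\end{equation}

For the lower bound we pass to a subsequence, as in the Bessaga--Pe\l czy\'nski criterion for containing $c_0$ \cite{BP}. The stable norm $\lim_r\|rx\|/r$ defines a seminorm on $\mathcal C\otimes\mathbb R$, and it is at least $1/6$ on each $g_i$. The Hahn--Banach theorem gives homomorphisms $\phi_i:\mathcal C\to\mathbb R$ with $|\phi_i(x)|\le\|x\|$ and $\phi_i(g_i)\ge1/6$. By \eqref{cupper}, $\sum_j|\phi_i(g_j)|\le2$ for each $i$.

Rosenthal's lemma \cite{Ros} says that if a nonnegative infinite matrix $(b_{ij})$ has uniformly bounded row sums, then for each $\varepsilon>0$ there is an infinite set $I$ with $\sum_{j\in I-\{i\}}b_{ij}<\varepsilon$ for all $i\in I$. Apply it with $b_{ij}=|\phi_i(g_j)|$ and $\varepsilon=1/12$, and keep only the $g_i$ with $i\in I$. If $|x_i|$ is maximal among the coordinates of $x$, then
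\[ \Big\|\sum_jx_jg_j\Big\|\ge\Big|\phi_i\Big(\sum_jx_jg_j\Big)\Big|\ge\Big(\frac16-\frac1{12}\Big)|x_i|. \]
With translation invariance, this proves the inequalities in Theorem \ref{separable}.

By Aharoni's theorem \cite{Aha}, every separable metric space has a bi-Lipschitz embedding, with a universal constant, in the space $c_0$ of real null sequences with the supremum norm. Rounding each coordinate to a nearest integer produces finitely supported sequences and changes distances by at most $1$. Composing with $x\mapsto\sum x_ig_i$ gives the required quasi-isometric embedding. \qed

\subsection{Proof of Corollary \ref{cat}, and remaining questions}
By Theorems \ref{locfin} and \ref{separable}, each graph in the corollary contains a quasi-isometrically embedded $\Z^2$, so it is not hyperbolic. Every finite metric space lies within additive error $1$ of a subset of a finite connected graph. The same theorems therefore embed all finite metric spaces quasi-isometrically, with uniform constants. A coarse embedding of the knot graph in a $\mathrm{CAT}(0)$ space would then embed all finite metric spaces in that space with uniform control functions. Ultralimits of $\mathrm{CAT}(0)$ spaces are $\mathrm{CAT}(0)$, so every metric space would embed coarsely in some $\mathrm{CAT}(0)$ space. Eskenazis, Mendel and Naor \cite{EMN} proved that this is false. \qed

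\begin{question}\label{open}
We have not been able to remove two of our hypotheses.
\begin{itemize}
\item[(i)] Does every finite connected graph embed isometrically in $\K_\times$, in $\CK_\times$, and in $\K_{H(n)}$ for even $n$? Theorem \ref{finite} gives an embedding with additive error at most $1$.
\item[(ii)] Does every countable connected graph embed quasi-isometrically in $\K_\times$? The proof of Theorem \ref{separable} uses inverses under connected sum, which exist only up to concordance.
\end{itemize}
\end{question}

\begin{remark}
Our results do not cover the concordance graphs $\CK_{H(n)}$ of \cite{JLM}. Case B of Proposition \ref{key} relies on a homomorphism to $\Z$ that is nontrivial on the meridian, and the exterior of a nonorientable cobordism has none.
\end{remark}

\end{document}
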